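\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\rd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Correlation asymptotics by pointwise comparison]
{Correlation asymptotics by pointwise comparison: short proofs for the
M\"uller and Cs\'anyi--Arias functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
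Siedentop recently determined how far the homogeneous M\"uller and
Cs\'anyi--Arias (CHF) energies lie below that of the Fermi sea at large
Fermi momentum $k$. Per particle, the gains are
\[
 D_{\rm M}(k)=\frac{3}{4\pi^2}\log k+O(1),\qquad
 D_{\rm CHF}(k)=12e^{-1/2-\pi^2/8}k^2e^{-\pi^{3/2}\sqrt k}(1+o(1)).
\]
We give short, self-contained proofs of both formulas. The M\"uller
formula follows by minimizing a quadratic polynomial at each momentum.
For CHF we build, from one linear ordinary differential equation, a family
of approximate solutions of the gap equation whose error has a definite
sign. Subsolutions give trial states, and supersolutions give the matching
bound through Schur's test. Neither proof uses a minimizer, a
Birman--Schwinger operator, or eigenvalue perturbation theory.
\end{abstract}
\maketitle

\section{Introduction: the two functionals and the method of proof}

A density-matrix functional expresses the energy of an electron system
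through its one-particle density matrix. For a homogeneous gas the
unknown is then a momentum occupation $0\le n\le1$, and the functionals
considered here differ in how two occupations enter the exchange term.
M\"uller~\cite{Muller} takes $\sqrt{nn'}$ in place of the Hartree--Fock
product $nn'$. The corrected Hartree--Fock (CHF) functional of Cs\'anyi
and Arias~\cite{CA} takes $nn'+\sqrt{n(1-n)n'(1-n')}$.

\subsection{Earlier results}
Computations for the electron gas~\cite{CA,LHG} indicated that at high
density the first choice produces too much correlation and the second
almost none. Frank, Lieb, Seiringer, and Siedentop~\cite{FLSS} laid the
mathematical foundations for the M\"uller functional, and
Siedentop~\cite{S1} placed CHF between it and Hartree--Fock.

The exact high-density laws, Theorems~\ref{thm:M} and~\ref{thm:CHF} below,
are due to Siedentop~\cite{S2}, whose proofs are the only ones we know.
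For the M\"uller functional he constructs a minimizer and analyzes its
constrained Euler equation, its multiplier, and its field. For CHF he
estimates a Birman--Schwinger operator and its two one-sided compressions
by comparison with a model operator, whose top eigenvalue he expands by
perturbation theory. A separate matched expansion of the energy of a trial
state, in which the divergent terms cancel, gives the opposite bound.

\subsection{A proof by sub- and supersolutions}
Here one calculation gives both CHF bounds. Let $V$ be the Coulomb
operator in momentum space and $\eps$ the modulus of the Hartree--Fock
dispersion, measured from the Fermi level. Consider the gap equation
\begin{equation}\label{eq:gap}
 V\Bigl(\frac{\Delta}{2\sqrt{\eps^2+\Delta^2}}\Bigr)=\Delta .
\end{equation}
We fix a shape for $\Delta$ and multiply it by a parameter $\lambda$.
At high density the left side of \eqref{eq:gap} turns out to be larger
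than the right side at every momentum if $\lambda<1$, and smaller if
$\lambda>1$. Each inequality gives one energy bound, and the two bounds
meet as $\lambda\to1$.

An estimate valid at every momentum is possible because of the coordinate
$x=\log\bigl((|p|+k)/\bigl||p|-k\bigr|\bigr)$. On the whole half-line, the
radial Coulomb kernel is then $\min\{x,y\}$ plus an explicit remainder,
so no shell around the Fermi surface has to be cut out.

\subsection{Sources of the ideas}
From~\cite{S2} we take the expansion \eqref{eq:expand}, the form of the
comparison defect $d_0$ with its completion of the square, and the
limiting integrals in \eqref{eq:chi-int} and \eqref{eq:source}. That paper
also works with the kernel $\min\{x,y\}$ near the Fermi surface, and its
uniqueness proof uses the identity behind Schur's test, with the exact
minimizer as weight. The relation between CHF and pairing theory goes back
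to Staroverov and Scuseria~\cite{SS}. A stretched-exponential bound of
related origin was proved in Hartree--Fock theory by Gontier, Hainzl, and
Lewin~\cite{GHL}.

Turning a gap equation with logarithmic kernel into a second-order
differential equation is an idea of Son~\cite{Son} from color
superconductivity; see also Pisarski and Rischke~\cite{PR}. In that
setting Brown, Liu, and Ren~\cite{BLR} and Wang and Rischke~\cite{WR}
found by formal calculations that a logarithmic self-energy contributes a
factor $e^{-(\pi^2+4)/8}$. Our equation \eqref{eq:ode} is a close relative
of the one in~\cite{WR}. What we add is the pointwise estimate with a sign
and its use for both energy bounds. No result of these papers is assumed.

Section~\ref{sec:setting} states the theorems, and
Section~\ref{sec:coulomb} collects the facts about $V$. The M\"uller law
is proved in Section~\ref{sec:M}, and the CHF law in
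Sections~\ref{sec:gap} and~\ref{sec:energy}.

\section{Setting and main results}\label{sec:setting}

We work in Hartree units, with spin multiplicity $q\in\mathbb N$, density
$\rho>0$, and $k=(6\pi^2\rho/q)^{1/3}$. An occupation $n:\R^3\to[0,1]$,
not necessarily radial, is admissible if
$q(2\pi)^{-3}\int n\,\rd^3p=\rho$ and $\int|p|^2n\,\rd^3p<\infty$. Put
$w_n=\sqrt{n(1-n)}$ and
\begin{gather*}
 \mathcal T(n)=\frac q2\int|p|^2n(p)\frac{\rd^3p}{(2\pi)^3},\qquad
 \cX(f)=\frac q2\iint\frac{4\pi f(p)f(p')}{|p-p'|^2}
        \frac{\rd^3p\,\rd^3p'}{(2\pi)^6},\\
 \cE_{\rm M}(n)=\mathcal T(n)-\cX(\sqrt n),\qquad
 \cE_{\rm CHF}(n)=\mathcal T(n)-\cX(n)-\cX(w_n).
\end{gather*}
The two functionals agree on the Fermi sea $P_k=\one_{\{|p|<k\}}$. The
gain per particle is
\[
 D_\nu(k)=\rho^{-1}\bigl(\cE_\nu(P_k)-\inf\cE_\nu\bigr),
 \qquad\nu\in\{{\rm M},{\rm CHF}\},
\]
where the infimum runs over all admissible occupations.

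\begin{theorem}[M\"uller functional; {\cite[Theorem 2.1]{S2}}]\label{thm:M}
As $k\to\infty$, uniformly in $q$,
\[
 \boxed{D_{\rm M}(k)=\frac3{4\pi^2}\log k+O(1).}
\]
\end{theorem}

\begin{theorem}[CHF functional; {\cite[Theorem 2.2]{S2}}]\label{thm:CHF}
For every $q$,
\[
 \boxed{\lim_{k\to\infty}\frac{D_{\rm CHF}(k)}{k^2e^{-\pi^{3/2}\sqrt k}}
 =12\exp\Bigl(-\frac12-\frac{\pi^2}8\Bigr).}
\]
\end{theorem}

From now on momenta are measured in units of $k$. Write $r=|p|$,
$P=\one_{\{r<1\}}$, and
\[
 g=\frac1{\pi k},\qquad
 (Vf)(p)=\frac g{2\pi}\int_{\R^3}\frac{f(p')}{|p-p'|^2}\,\rd^3p',\qquad
 X(f)=\frac12\int fVf .
\]
An integral written without a differential is taken over $\R^3$ with
respect to $\rd^3p/(4\pi)$, which is $r^2\,\rd r$ for radial functions.
The admissible set becomes
$\cA=\{0\le n\le1:\int n=\frac13,\ \int r^2n<\infty\}$, and
$\cE_\nu/\rho=3k^2\cF_\nu$ with
\[
 \cF_{\rm M}(n)=\frac12\int r^2n-X(\sqrt n),\qquad
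 \cF_{\rm CHF}(n)=\frac12\int r^2n-X(n)-X(w_n).
\]
Thus $q$ drops out, and
\begin{equation}\label{eq:scaled}
 D_\nu(k)=3k^2\bigl(\cF_\nu(P)-\inf\nolimits_{\cA}\cF_\nu\bigr).
\end{equation}
All limits refer to $g\to0$, and $g$ is always taken small. Positive
constants $c,C$ do not depend on $g$, $n$, or the momentum. We ignore the
null set $r\in\{0,1\}$.

\section{Coulomb estimates and the logarithmic coordinate}\label{sec:coulomb}

\subsection{The Coulomb form}
For real $f,f_0$ with $\int(1+r^2)(f^2+f_0^2)<\infty$ and any $\phi>0$,
\begin{gather}
 0\le X(f)\le g\int(1+r^2)f^2,\label{eq:hydrogen}\\
 X(f)=X(f-f_0)+\int fVf_0-X(f_0),\label{eq:shift}\\
 X(f)\le\int\frac{V\phi}{2\phi}\,f^2 .\label{eq:schur}
\end{gather}
Indeed, in position space $V$ is multiplication by $\pi g/|\mathbf x|$, so
\eqref{eq:hydrogen} follows from the hydrogen ground-state bound
$|\mathbf x|^{-1}\le\frac12(1-\nabla^2)$. Identity \eqref{eq:shift} is
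the expansion of a square. Inequality \eqref{eq:schur} is Schur's test:
multiply $2f(p)f(p')\le f(p)^2\phi(p')/\phi(p)+f(p')^2\phi(p)/\phi(p')$
by the positive kernel of $V$ and integrate.

\subsection{Radial functions}
For radial $f$, angular integration gives
\begin{equation}\label{eq:radial}
 r\,Vf(r)=g\int_0^\infty\log\frac{r+s}{|r-s|}\,f(s)\,s\,\rd s .
\end{equation}
Define
\[
 x=x(r)=\log\frac{r+1}{|r-1|},\qquad \tau=\frac{r^2-1}2 .
\]
From $\log(1+t)\le t$ we get
\begin{equation}\label{eq:x-bound}
 x\le\frac{2\min\{r,1\}}{|r-1|},\qquad\text{hence}\qquad
 \Bigl|\frac xr-x\Bigr|\le2 .
\end{equation}
By \eqref{eq:radial}, the field of the Fermi sea and the Hartree--Fock
dispersion are
\begin{equation}\label{eq:dispersion}
 \sigma:=VP=g\Bigl(1-\frac{\tau x}r\Bigr),\qquad
 \eps:=|\tau+g-\sigma|=|\tau|\Bigl(1+\frac{gx}r\Bigr),
\end{equation}
and $\tau+g-\sigma$ has the sign of $r-1$. The convolution defining
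$\sigma$ shows that $0<\sigma\le Cg/(1+r^2)$.

The equation $x(s)=y>0$ has the two solutions $s_+=\coth(y/2)$ and
$s_-=\tanh(y/2)$. On either branch $|\rd s|=\frac12|s^2-1|\,\rd y$.

\begin{lemma}[The kernel in the logarithmic coordinate]\label{lem:kernel}
Let $L>0$ and $m(y)=\min\{y,L\}$. For radial $f\ge0$ set
$F_\pm(y)=\frac12s|s^2-1|f(s)$ at $s=s_\pm(y)$. If $F_\pm$ are integrable
and $F_\pm\le Mm$, then for all $r$, with $x=x(r)$,
\[
 \Bigl|r\,Vf(r)-g\int_0^\infty\min\{x,y\}\,(F_++F_-)(y)\,\rd y\Bigr|
 \le\frac{2\pi^2}3\,gM\,m(x).
\]
\end{lemma}
\begin{proof}
Let $\zeta=\frac{r-1}{r+1}$ and $\zeta'=\frac{s-1}{s+1}$, so that
$|\zeta|=e^{-x}$ and $|\zeta'|=e^{-y}$. For $x\ne y$,
\[
 \log\frac{r+s}{|r-s|}=\log\frac{1-\zeta\zeta'}{|\zeta-\zeta'|}
 =\min\{x,y\}+\sum_{j\ge1}\frac{(\sgn\zeta\zeta')^j}j\,K_j(x,y),
\]
where $K_j(x,y)=e^{-j|x-y|}-e^{-j(x+y)}\ge0$. We have
$\int_0^\infty K_j\,\rd y\le2/j$ and
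$\int_0^\infty K_j\,y\,\rd y=\int_\R e^{-j|x-y|}y\,\rd y=2x/j$. Hence
$\int_0^\infty K_j\,m(y)\,\rd y\le2m(x)/j$. Insert this in
\eqref{eq:radial} and sum over $j$ and over the two branches.
\end{proof}

\section{The M\"uller logarithm by pointwise minimization}\label{sec:M}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
For $n\in\cA$ put $b=\sqrt n$ and $H=b-P$. Since $\int(b^2-P)=0$,
\begin{equation}\label{eq:M-expand}
 \cF_{\rm M}(n)-\cF_{\rm M}(P)=\int J-X(H),\qquad J=\tau(b^2-P)-\sigma H .
\end{equation}
On a shell $|r-1|=O(g)$ we have $J=O(g)$ for every $n$, so such a shell
contributes $O(g^2)$. For $r>1$ we have $J=\tau b^2-\sigma b$, with
minimum $-\sigma^2/(4\tau)$ at $b=\sigma/(2\tau)$. By
\eqref{eq:dispersion}, $\sigma=g(1+O(\sqrt{r-1}))$ for $1<r<2$. Together
with $\sigma\le Cg/r^2$ this gives
\[
 I:=\int_{r>1+8g}\frac{\sigma^2}{4\tau}
 =\int_{1+8g}^\infty\frac{\sigma^2r^2\,\rd r}{2(r^2-1)}
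 =\frac{g^2}4\log\frac1g+O(g^2).
\]
By \eqref{eq:scaled} it suffices to show that the infimum of
\eqref{eq:M-expand} is $-I+O(g^2)$.

\emph{Trial state.} For $r>1+8g$ take $b=\sigma/(2\tau)$. There
$\sigma\le g$ and $\tau\ge8g$, so $b\le1$. This tail has finite kinetic
energy and mass $O(g)$. For $r\le1+8g$ take $b=\one_{\{r<\kappa\}}$, where
$\kappa=1-O(g)$ is chosen to make $\int b^2=\frac13$. Then $J=0$ for
$r<\kappa$, so $\int J=-I+O(g^2)$. Moreover $-X(H)\le0$.

\emph{Arbitrary states.} By \eqref{eq:hydrogen}, the difference
\eqref{eq:M-expand} is at least $\int J'$, where $J'=J-g(1+r^2)H^2$. The
shell $|r-1|\le8g$ again contributes $O(g^2)$. For $r<1-8g$ we have
$-\tau\ge4g$, $H\le0$, and $H^2\le1-b^2$, so $J'\ge0$. For $r>1+8g$ put
\[
 \delta=\frac{g(1+r^2)}\tau\le\frac{2gr}{r-1}\le\frac12 .
\]
Then $J'=(1-\delta)\tau b^2-\sigma b\ge-(1+2\delta)\sigma^2/(4\tau)$, and
\[
 \int_{r>1+8g}\frac{\delta\sigma^2}\tau
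 \le Cg^3\int_{1+8g}^\infty\frac{\rd r}{(r-1)^2}=O(g^2).
\]
Hence $\int J'\ge-I-Cg^2$.
\end{proof}

\section{Sub- and supersolutions of the CHF gap equation}\label{sec:gap}

\subsection{The shape of the gap}
Let $v$ solve
\begin{equation}\label{eq:ode}
 -v''=\omega^2v,\qquad \omega(x)^2=\frac g{1+gx},\qquad
 v(0)=0,\quad v'(0)=1 .
\end{equation}
Let $L$ be the first positive zero of $v'$, and put
\[
 m(x)=\min\{x,L\},\qquad u(x)=v(m(x))/v(L).
\]

\begin{lemma}[The profile]\label{lem:ode}
The zero $L$ exists, and
\begin{gather}
 L=\frac\pi{2\sqrt g}+\frac14+\frac{\pi^2}{16}+O(\sqrt g),\label{eq:L}\\
 u(x)=\int_0^L\min\{x,y\}\,\omega(y)^2u(y)\,\rd y,\qquad
 \frac mL\le u\le\min\Bigl\{1,\frac{Cm}L\Bigr\}.\label{eq:u}
\end{gather}
In particular, $u(L+O(1))\to1$.
\end{lemma}
\begin{proof}
Use Pr\"ufer's substitution $v=R\sin\vartheta$,
$v'=\omega R\cos\vartheta$, with $R>0$ and $\vartheta(0)=0$. Since
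$\omega'=-\omega^3/2$, it gives
$\vartheta'=\omega(1-\frac14\omega\sin2\vartheta)$. As $\omega\le\sqrt g$
and $\int_0^\infty\omega\,\rd x=\infty$, the angle increases to infinity,
and $L$ is the point where it equals $\pi/2$. Thus
\[
 \frac2{\sqrt g}\bigl(\sqrt{1+gL}-1\bigr)=\int_0^L\omega\,\rd x
 =\int_0^{\pi/2}\frac{\rd\vartheta}{1-\frac14\omega\sin2\vartheta}.
\]
The right side is bounded, so $gL=O(\sqrt g)$ and $\omega=\sqrt g+O(g)$ on
$[0,L]$. The right side is therefore $\frac\pi2+\frac14\sqrt g+O(g)$.
Hence $\sqrt{1+gL}=1+\frac\pi4\sqrt g+\frac18g+O(g^{3/2})$, and squaring
gives \eqref{eq:L}.

On $[0,L]$ the function $u$ is concave and increases from $0$ to $1$, so
$m/L\le u\le1$. Also $u'(x)=\int_x^L\omega^2u\,\rd y\le gL\le C/L$ there.
Integrating this relation gives the rest of \eqref{eq:u}.
\end{proof}

\subsection{The comparison state}
Fix $\lambda>0$. Constants and $o(1)$ terms may now depend on $\lambda$.
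Define
\begin{equation}\label{eq:state}
 a=4\lambda e^{-L},\quad \Delta=\frac{a\,u(x)}r,\quad
 E=\sqrt{\eps^2+\Delta^2},\quad
 d_0=\frac12\Bigl(1-\frac\eps E\Bigr),\quad w_0=\frac\Delta{2E}.
\end{equation}
Then $0<d_0\le\frac12$, and
\begin{equation}\label{eq:algebra}
 w_0^2=d_0-d_0^2,\qquad \eps=E(1-2d_0),\qquad
 d_0=\frac{\Delta\,w_0}{E+\eps}\le\frac{\Delta^2}{4\eps^2},\qquad
 \Delta\le\frac{Ca}{1+r}.
\end{equation}
The last bound uses $u\le1$ for $r\ge\frac12$. For $r<\frac12$ it uses
$u\le Cx$ and $x\le4r$, from \eqref{eq:u} and \eqref{eq:x-bound}.

\begin{proposition}[Sign of the error]\label{prop:sign}
For small $g$ the following hold at all momenta.
\begin{enumerate}
\item[(i)] If $\lambda<1$, then $\Delta\le Vw_0\le Ca$.
\item[(ii)] If $\lambda>1$, then $Vw_0\le(1-c\sqrt g)\Delta$ and
$Vd_0\le C\sqrt g\,a$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ode}, the quantity $ga\,m(x)/r$ lies between
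$c\sqrt g\,\Delta$ and $C\sqrt g\,\Delta$. Since $\Delta\le Ca$, it
suffices to prove that, uniformly in $r$,
\begin{equation}\label{eq:residual}
 Vw_0=\Delta-\frac{ga\,m(x)}r\bigl(\log\lambda+o(1)\bigr),\qquad
 Vd_0\le C\,\frac{ga\,m(x)}r .
\end{equation}

\emph{Step 1: splitting.} Write $s=s_\pm(y)$ and $z=y-L$. Below, $\eps$,
$\Delta$, $E$ are evaluated at $s$, and $u$ at $y$. For $f=w_0$, the
functions of Lemma~\ref{lem:kernel} are
\[
 F_\pm=\frac a2\,\frac u{1+gy/s}\,\frac\eps E\le\frac{Ca}L\,m .
\]
By \eqref{eq:x-bound}, $g/(1+gy/s)=\omega(y)^2(1+O(g))$. Therefore
\begin{equation}\label{eq:split}
 gF_\pm=\frac a2\,\omega^2u\,\one_{\{y<L\}}(1+O(g))+\frac{ga}2\chi_\pm,
 \qquad
 \chi_\pm=\frac u{1+gy/s}\Bigl(\frac\eps E-\one_{\{z<0\}}\Bigr).
\end{equation}

\emph{Step 2: the transition at $y=L$.} Since $|s-1|=(s+1)e^{-y}$,
\begin{equation}\label{eq:ratio}
 \frac\eps\Delta=\frac{s(1+s)^2(1+gy/s)}{8\lambda u}\,e^{-z}.
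\end{equation}
For $z<0$, the bound $u/s\le C$ gives
$0\le1-\eps/E\le\Delta/\eps\le Ce^z$. For $z>0$ we have $u=1$ and
$s\le2$, so $\eps/E\le\eps/\Delta\le C(1+gy/s)e^{-z}$. In both cases
$|\chi_\pm|\le Ce^{-|z|}$. In particular $F_\pm$ are integrable.

For fixed $z$ we have $s\to1$, $u\to1$, and $gy\to0$, so
$\eps/\Delta\to e^{-z}/(2\lambda)$. Dominated convergence gives
\begin{equation}\label{eq:chi-int}
 \int_0^\infty\chi_\pm\,\rd y\longrightarrow
 \int_\R\Bigl(\frac1{\sqrt{1+4\lambda^2e^{2z}}}-\one_{\{z<0\}}\Bigr)\rd z
 =\lim_{Z\to\infty}\Bigl(\arsinh\frac{e^Z}{2\lambda}-Z\Bigr)=-\log\lambda .
\end{equation}
The ratio $\min\{x,y\}/m(x)$ always lies between $1$ and $y/L$, so
\begin{equation}\label{eq:min}
 |\min\{x,y\}-m(x)|\le m(x)\,|z|/L .
\end{equation}
Hence
$\int_0^\infty\min\{x,y\}\chi_\pm\,\rd y=-m(x)(\log\lambda+o(1))$,
uniformly in $x$.

\emph{Step 3: the two fields.} Insert \eqref{eq:split} in
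Lemma~\ref{lem:kernel}, and use the integral equation in \eqref{eq:u} for
the first term:
\[
 r\,Vw_0=a\,u(x)(1+O(g))-ga\,m(x)(\log\lambda+o(1))+O\bigl(ga\,m(x)/L\bigr).
\]
Since $u\le Cm/L$ and $L\to\infty$, this is the first half of
\eqref{eq:residual}.

By \eqref{eq:algebra}, replacing $w_0$ by $d_0$ multiplies $F_\pm$ by
$\Delta/(E+\eps)\le\min\{1,\Delta/\eps\}$. By Step~2 the resulting
functions are at most $Ca\,u\,e^{-|z|}$. Lemma~\ref{lem:kernel} and
\eqref{eq:min} now give $r\,Vd_0\le Cga\,m(x)$.
\end{proof}

\section{The CHF energy}\label{sec:energy}

\subsection{The energy and mass of the defect}
\begin{lemma}\label{lem:source}
For every fixed $\lambda>0$ we have $\int(1+r^2)d_0<\infty$ and
\begin{equation}\label{eq:source}
 \int Ed_0^2=\frac{a^2}4(1+o(1)),\qquad \int\sgn(r-1)\,d_0=o(a).
\end{equation}
\end{lemma}
\begin{proof}
Substitute $r=1+at$. From \eqref{eq:algebra} and $\eps\ge|\tau|$ we get
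\[
 (1+r)^4d_0\le\frac C{1+t^2},\qquad Ed_0=\frac{E-\eps}2\le\frac\Delta2\le Ca .
\]
These bounds give the first assertion and justify dominated convergence
in the other two. For fixed $t\ne0$ we have $x=L+O(1)$, so $\Delta/a\to1$
and $\eps/a\to|t|$. The limit of $d_0$ is thus even in $t$, which proves
the last assertion. Finally, with $|t|=\sinh\theta$,
\[
 a^{-2}\int Ed_0^2\longrightarrow
 \int_\R\frac{(\sqrt{1+t^2}-|t|)^2}{4\sqrt{1+t^2}}\,\rd t
 =\frac12\int_0^\infty e^{-2\theta}\,\rd\theta=\frac14 .\qedhere
\]
\end{proof}

For $n\in\cA$ put $d=|n-P|$, so that $0\le d\le1$ and $w_n^2=d-d^2$.
Expand $X(n)$ around $P$ and use $\int(n-P)=0$. Since
$(\tau+g-\sigma)(n-P)=\eps d$, we obtain
\begin{equation}\label{eq:expand}
 \cF_{\rm CHF}(n)-\cF_{\rm CHF}(P)=\int\eps d-X(n-P)-X(w_n).
\end{equation}
The squares of $d,w_n,d_0,w_0$ are bounded by $d$ or $d_0$, and
$E\le C(1+r^2)$. So all the integrals below are finite.

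\subsection{Supersolutions bound every state}
\begin{proposition}\label{prop:lower}
If $\lambda>1$, then uniformly in $n\in\cA$,
\[
 \cF_{\rm CHF}(n)-\cF_{\rm CHF}(P)\ge-\int Ed_0^2-C\sqrt g\,a^2 .
\]
\end{proposition}
\begin{proof}
Positivity of the kernel and \eqref{eq:shift} give
\[
 X(n-P)\le X(d)\le X(d-d_0)+\int d\,Vd_0 .
\]
By Proposition~\ref{prop:sign}(ii), $Vw_0/(2w_0)\le(1-c\sqrt g)E$. Apply
Schur's test \eqref{eq:schur} with $\phi=w_0$, to both $w_n$ and $d-d_0$.
Because $w_n^2+(d-d_0)^2=(1-2d_0)d+d_0^2$, this yields
\[
 X(w_n)+X(d-d_0)\le(1-c\sqrt g)\int\bigl(\eps d+Ed_0^2\bigr).
\]
Inserting both estimates in \eqref{eq:expand}, we find
\[
 \cF_{\rm CHF}(n)-\cF_{\rm CHF}(P)+\int Ed_0^2
 \ge\int d\,\bigl(c\sqrt g\,\eps-Vd_0\bigr)
 \ge-\sqrt g\int(Ca-c\eps)_+ .
\]
The last integral is $O(a^2)$, since $\eps\ge|r-1|/2$.
\end{proof}

\subsection{Subsolutions give trial states}
\begin{proposition}\label{prop:upper}
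If $\lambda<1$, there is $n\in\cA$ with
\[
 \cF_{\rm CHF}(n)-\cF_{\rm CHF}(P)\le-\int Ed_0^2+o(a^2).
\]
\end{proposition}
\begin{proof}
The occupation $n_0=P+\sgn(r-1)d_0$ is at least $\frac12$ inside the
Fermi ball and at most $\frac12$ outside. By Lemma~\ref{lem:source} it has
finite kinetic energy and mass $\frac13+o(a)$. If the mass is too large,
reset $n_0$ to $0$ on $1-\delta<r<1$. If it is too small, reset $n_0$ to
$1$ on $1<r<1+\delta$. The mass changes continuously in $\delta$, and by
at least $\delta/4$ for $\delta\le\frac14$. Hence some $\delta=o(a)$
produces an occupation $n\in\cA$.

Off this shell, $d=d_0$ and $w_n=w_0$. On it, $Vw_0\le Ca$ by
Proposition~\ref{prop:sign}(i), and $\eps\le Ca(1+g\log(3/a))\le Ca$ by
\eqref{eq:dispersion}. In \eqref{eq:expand} drop $-X(n-P)\le0$ and use
$X(w_n)\ge\int w_nVw_0-X(w_0)$, which follows from \eqref{eq:shift}. Then
\[
 \cF_{\rm CHF}(n)-\cF_{\rm CHF}(P)
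 \le\int(\eps d-w_nVw_0)+X(w_0)
 =\int\bigl(\eps d_0-\tfrac12w_0Vw_0\bigr)+O(a\delta).
\]
Since $Vw_0\ge\Delta=2Ew_0$, the last integrand is at most
$\eps d_0-Ew_0^2$. By \eqref{eq:algebra} this equals $-Ed_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CHF}]
Lemma~\ref{lem:source} gives $\int Ed_0^2=4\lambda^2e^{-2L}(1+o(1))$, and
$L$ does not depend on $\lambda$. Consider the quotient
$D_{\rm CHF}(k)/(12k^2e^{-2L})$. By \eqref{eq:scaled} and
Proposition~\ref{prop:lower}, its upper limit is at most $\lambda^2$ for
every $\lambda>1$. By Proposition~\ref{prop:upper}, its lower limit is at
least $\lambda^2$ for every $\lambda<1$. So it tends to $1$. Finally,
\eqref{eq:L} and $g=1/(\pi k)$ give
\[
 2L=\pi^{3/2}\sqrt k+\frac12+\frac{\pi^2}8+o(1).\qedhere
\]
\end{proof}

\section{Comparison with the spectral proof, and scope}

Both theorems have been obtained with the hypotheses, constants, and
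remainders of~\cite{S2}. Three features account for the shorter CHF
argument.

First, \eqref{eq:residual} is a pointwise statement. It therefore
replaces both the operator-norm asymptotics of~\cite[Section~7]{S2} and
the double integrals of~\cite[Section~8.2]{S2}. The constant
$\frac14+\frac{\pi^2}{16}$ is computed once, from the Pr\"ufer angle.
Second, the large terms in the trial energy cancel through the identity
$\eps d_0-Ew_0^2=-Ed_0^2$, so they are never expanded. Third, the same
Schur weight controls the pairing term and the ordinary exchange of
$d-d_0$. The remaining term $\int d\,Vd_0$ is linear in $d$ and is absorbed
by the margin in Proposition~\ref{prop:sign}(ii). This removes the need
for the one-sided norms of~\cite[Section~6]{S2}.

The paper~\cite{S2} contains further results that we neither use nor
reprove: existence of minimizers, uniqueness and the defect profile for
CHF, the exchange defect and the periodic thermodynamic limit for
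M\"uller, and a comparison with the quantum electron gas.

\end{document}
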